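\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{exa}[lem]{Example}

\begin{document}

\title{Stein surfaces of finite Monge-Amp\`ere volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-P.~Demailly characterized smooth affine varieties by the existence of an
exhaustion with finite Monge-Amp\`ere volume, finitely many critical points and a
lower bound on Ricci curvature. We show that the curvature condition cannot be
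removed in any dimension $n\geq 2$. In dimension two, finiteness of the volume puts
no restriction on the topology: every Stein surface of finite type is diffeomorphic
to a finite branched covering of $\C^2$ which satisfies the first two conditions
and is not Zariski open in any compact complex space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected Stein manifold of dimension $n$, and let $\f$ be a smooth
strictly plurisubharmonic (psh) exhaustion of $X$. Consider the conditions
$$
\begin{array}{ll}
[V]\qquad & \displaystyle\int_X (dd^c\f)^n<+\infty,\\[3mm]
[F]\qquad & \f \text{ has finitely many critical points.}
\end{array}
$$
Both hold when $X\subset\C^N$ is a smooth affine variety and
$\f=\log(1+|z-a|^2)$ with $a$ generic. We are concerned with the converse:
\emph{do $[V]$ and $[F]$ force $X$ to be biholomorphic to an affine variety?}

Neither condition suffices alone, since the ball has an exhaustion satisfying
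$[F]$ and $\C\setminus\Z$ has one satisfying $[V]$. We say that $X$ is of
\emph{finite type} if it has an exhaustion satisfying $[F]$. Condition $[V]$
implies that psh functions bounded from above are constant (see \cite{De},
\cite{AS}). The answer is therefore positive when $n=1$: a parabolic Riemann
surface of finite topological type is a compact one with finitely many punctures.

In higher dimension the basic result is the following criterion \cite{De}.

\begin{thm}[Demailly 1985]
The manifold $X$ is biholomorphic to an affine variety if and only if $\f$ can be
chosen so as to satisfy $[V]$, $[F]$ and
$$
[R]\qquad \mathrm{Ricci}(dd^ce^{\f})+dd^c\psi\geq 0
$$
for some continuous function $\psi\leq A\f+B$, where $A,B$ are constants.
\end{thm}

There is also a version in which $[F]$ is replaced by a finiteness assumption on
cohomology. Condition $[R]$ serves to construct holomorphic functions of polynomial
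growth by $L^2$ estimates. It is the one that is hard to check. For instance $[V]$
is easily verified on entire Grauert tubes, and the difficulty in applying the
criterion to the algebraization problem of D.~Burns \cite{Bu} lies in $[R]$
(see \cite{AB}, and \cite{So} for a recent variant of the criterion). On the other
hand no curvature assumption is needed in the following theorem \cite{St}.

\begin{thm}[Stoll 1980]
If $\tau:X\to[0,+\infty)$ is a smooth strictly psh exhaustion such that $\log\tau$
is psh and $(dd^c\log\tau)^n=0$ on $\{\tau>0\}$, then $X\simeq\C^n$.
\end{thm}

To our knowledge it was not known whether $[R]$ can be removed from Demailly's
theorem, nor whether $[V]$ restricts the topology of a Stein surface of finite
type. Our main result answers both questions in the negative.

\begin{thm}[MAIN THEOREM]
Let $Y$ be a connected Stein surface of finite type. There exists a Stein surface
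$X$, diffeomorphic to $Y$, such that

1) there is a finite holomorphic map from $X$ onto $\C^2$;

2) $X$ has a smooth strictly psh exhaustion satisfying $[V]$ and $[F]$;

3) every holomorphic map from the punctured disc to $X$ extends to the disc.
\end{thm}

It follows that for every $n\geq2$ the manifold $X\times\C^{n-2}$ satisfies $[V]$
and $[F]$ but is not Zariski open in any compact complex space. It can be chosen
diffeomorphic to $\R^{2n}$, or with any prescribed finitely presented fundamental
group.

\vskip.2cm

Let us indicate the method and what it owes to earlier work. By results of
A.~Loi and R.~Piergallini \cite{LP} and L.~Rudolph \cite{Ru1}, \cite{Ru2}, the
manifold $Y$ is a covering of the bidisc branched along a piece of complex curve.
We push the boundary of this curve to infinity by an infinite sequence of shears of
high degree. Such sequences were used by J.-L.~Stehl\'e \cite{Ste} to embed the disc
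in $\C^2$, and by B.~Stens\o nes \cite{Stn} and J.~Globevnik \cite{Gl} to construct
Fatou-Bieberbach domains of controlled shape. S.~Baader, F.~Kutzschebauch and
E.~F.~Wold \cite{BKW} obtained knotted proper discs from such domains. We need two
further properties of the limit curve.

-- It must be transverse to all large spheres of a suitable norm. This prevents
the shears from creating any topology, and it yields $[F]$.

-- Holomorphic discs which never cut it transversally must obey an estimate of
Schottky type. We prove this by a descending induction of the kind introduced by
J.-P.~Rosay and W.~Rudin \cite{RR}. A related hyperbolicity statement, for the
complement of an embedded line, is due to G.~Buzzard and J.~E.~Forn\ae ss \cite{BF}.

\vskip.2cm

The article is organized as follows. In {\it section 1} we give a condition on a
curve which ensures that the coverings of $\C^2$ branched along it satisfy $[V]$
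and $[F]$. In {\it section 2} we show that one shear propagates this condition to a
bidisc twenty times larger. In {\it section 3} we study how holomorphic discs meet
the sheared curve. The limit curve is constructed in {\it section 4}, where the
Schottky estimate is also proved. {\it Section 5} contains the proof of the main
theorem. In {\it section 6} we pass to higher dimension and determine the functions
of polynomial growth on our surfaces.

\section{Exhaustions of finite volume}

We let $\Delta$ denote the unit disc and set $\Delta^*=\Delta\setminus\{0\}$. For
$\zeta=(z,w)\in\C^2$ we set $\|\zeta\|=\max(|z|,|w|)$, and we let
$P(R)=\{\|\zeta\|<R\}$. We first observe that strict plurisubharmonicity can be
gained at no cost.

\begin{lem}\label{strict}
Let $X$ be a Stein surface and $u:X\to[-1,+\infty)$ a smooth psh exhaustion such
that $\int_X(dd^cu)^2<+\infty$ and $du\neq0$ on $\{u\geq0\}$. Then $X$ has a smooth
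strictly psh exhaustion $\f$ satisfying $[V]$ and $[F]$, with $\f-u$ bounded.
\end{lem}

\begin{proof}
Set $\f_0=a(u)$, where $a(t)=t+e^{-t-2}$. On $[-1,+\infty)$ we have
$1/2\leq a'\leq1$ and $a''>0$. Since
$$
dd^c\f_0=a'(u)\,dd^cu+a''(u)\,du\wedge d^cu,
$$
both $dd^cu$ and $du\wedge d^cu$ are dominated on every compact set by a multiple
of $dd^c\f_0$. For $r>0$, Stokes' theorem gives
$$
\int_{\{u<r\}}(dd^c\f_0)^2=a'(r)^2\int_{\{u=r\}}d^cu\wedge dd^cu
\leq\int_X(dd^cu)^2 .
$$

Fix a smooth strictly psh function $\sigma$ on $X$. For $j\geq0$, let $\theta_j$ be
a smooth function on $\R$, supported in $[j-2,j+2]$ and positive on $[j-1,j+1]$.
The function $\psi_j=\theta_j(u)^2\sigma$ has compact support, and
\begin{eqnarray*}
dd^c\psi_j&=&\theta_j^2\,dd^c\sigma
+2\theta_j\theta_j'\,(du\wedge d^c\sigma+d\sigma\wedge d^cu)\\
&&+\ \sigma\left[(\theta_j^2)'\,dd^cu+(\theta_j^2)''\,du\wedge d^cu\right].
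\end{eqnarray*}
For every $\eta>0$ the second term is bounded from below by
$-\eta\theta_j^2\,d\sigma\wedge d^c\sigma-4\eta^{-1}\theta_j'^2\,du\wedge d^cu$.
Choosing $\eta$ small, we find $C_j>0$ such that
\begin{equation}\label{psij}
dd^c\psi_j\geq\tfrac12\theta_j(u)^2\,dd^c\sigma-C_j\,dd^c\f_0 .
\end{equation}
Fix a Riemannian metric on $X$ and choose $\e_j>0$ so small that
$$
\e_jC_j\leq2^{-j-1},\qquad \e_j|\psi_j|\leq2^{-j},\qquad
\e_j|d\psi_j|\leq2^{-j-2}|d\f_0|\ \text{ on }\{u\geq0\}.
$$
The sum $\f=\f_0+\sum\e_j\psi_j$ is locally finite. It is strictly psh by
(\ref{psij}), it has no critical point in $\{u\geq0\}$, and $\f-u$ is bounded.

Each partial sum is psh and equals $\f_0$ outside a compact set, so it has the same
total Monge-Amp\`ere mass as $\f_0$. On any compact set, $\f$ coincides with one of
these partial sums. Hence $\f$ satisfies $[V]$. Finally a ${\mathcal C}^2$-small
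perturbation with compact support turns $\f$ into a Morse function without
affecting the other properties. Its critical set is then compact and discrete,
which gives $[F]$.
\end{proof}

We shall use a norm whose unit ball is a bidisc with rounded corners. Fix a norm
$\nu_0$ on $\R^2$ which is smooth off the origin, invariant under changes of signs
and exchange of the variables, and such that $\nu_0(x,y)=|x|$ when $|y|\leq|x|/2$.
It is nondecreasing in $|x|$ and in $|y|$. Thus $\nu(z,w)=\nu_0(|z|,|w|)$ is a norm
on $\C^2$, smooth off the origin, and $\nu\geq\|\cdot\|$. We set
$$
U=\log\nu,\qquad \B=\{\nu<1\}=\{|z|<1,\ |w|<b(|z|)\},
$$
where $b\geq1/2$ is smooth on $[0,1)$ and equal to $1$ near $0$.
The function $U$ is psh. It is harmonic on punctured lines through the origin, so
$(dd^cU)^2=0$ on $\C^2\setminus\{0\}$. Where $zw\neq0$ we have, by monotonicity and
homogeneity,
\begin{equation}\label{dU}
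dU=m_1\,d\log|z|+m_2\,d\log|w|,\qquad m_1,m_2\geq0,\quad m_1+m_2=1 .
\end{equation}

\begin{defi}
A holomorphic function $g$ is \emph{transverse} on a set
$E\subset\C^2\setminus\{0\}$ if $|g|+|dg\wedge\partial U|>0$ on $E$.
\end{defi}

This means that at each zero of $g$ in $E$ we have $dg\neq0$, and the restriction
of $U$ to the curve $\{g=0\}$ is not critical there. When $E$ is compact, the
condition is open for uniform convergence on a neighborhood of $E$.

Let $M$ be a $4$-manifold and $\Gamma\subset M$ a properly embedded smooth surface.
By a \emph{covering branched along $\Gamma$} we mean a proper smooth map
$\pi:X\to M$ which is a finite covering over $M\setminus\Gamma$, and which near each
point of $\pi^{-1}(\Gamma)$ has the form $(s,t)\mapsto(s,t^m)$, with $\Gamma$ given
by the vanishing of the second coordinate. The integer $m\geq1$ is the ramification
index at this point. Recall two standard facts. By uniqueness of tubular
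neighborhoods, $X$ is determined up to diffeomorphism by the pair $(M,\Gamma)$ and
the covering of $M\setminus\Gamma$. If $M$ is a complex surface and $\Gamma$ a
smooth complex curve, then every finite covering of $M\setminus\Gamma$ extends to a
holomorphic branched covering, with the same local form in holomorphic coordinates.

\begin{pro}\label{cover}
Let $g$ be an entire function on $\C^2$ which is transverse on $\{\nu\geq1\}$, and
such that $dg\neq0$ on $\Gamma=\{g=0\}$. Let $\pi:X\to\C^2$ be a holomorphic
covering branched along $\Gamma$. Then $X$ is Stein and has a smooth strictly psh
exhaustion $\f=\log(1+\|\pi\|)+O(1)$ satisfying $[V]$ and $[F]$.
\end{pro}

\begin{proof}
The surface $X$ is Stein because $\pi$ is finite. Let $\chi$ be a smooth convex
function equal to $-1$ near $-\infty$, with $\chi(t)=t$ for $t\geq-1/2$. Then
$u=\chi\circ U\circ\pi\geq-1$ is a smooth psh exhaustion, and $(dd^cu)^2$ has
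compact support.

Let $x$ be a point with $u(x)\geq0$, that is $\nu(\pi(x))\geq1$. If
$\pi(x)\notin\Gamma$, then $\pi$ is a local isomorphism at $x$, so $du(x)\neq0$. If
$\pi(x)\in\Gamma$, then $\pi$ restricts near $x$ to an isomorphism from the curve
$\pi^{-1}(\Gamma)$ to $\Gamma$, and $du(x)\neq0$ by transversality. We conclude by
lemma \ref{strict}.
\end{proof}

\section{Horizontal curves and shears}

We call a polynomial \emph{monic in $w$} if its leading coefficient with respect to
$w$ is a nonzero constant.

\begin{defi}
Let $R>1$. A polynomial $g(z,w)$, with zero set $\Gamma$, is \emph{horizontal of
size $R$} if

(H1) $g$ is monic in $w$, of positive degree;

(H2) $|w|<R/10$ on $\Gamma\cap\{|z|\leq R\}$;

(H3) $\partial g/\partial w\neq0$ on $\Gamma\cap\{|z|=R\}$;

(H4) $g$ is transverse on $\{|z|\leq R\}\cap\{\nu\geq1\}$.

\noindent It is \emph{vertical of size $R$} if the same holds with $z$ and $w$
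exchanged.
\end{defi}

Given $R$ and a positive integer $N$, we define the sheared function
$$
S_Ng(z,w)=g\left(z,\,w-(z/R)^N\right).
$$
Observe that $S_Ng\to g$ locally uniformly on $\{|z|<R\}$ as $N\to+\infty$.
Moreover, if $g$ is monic of degree $d$ in $w$ and $N>\deg_zg$, then
\begin{equation}\label{degree}
S_Ng\ \text{ is monic of degree $Nd$ in $z$.}
\end{equation}

\begin{pro}\label{shear}
If $g$ is horizontal of size $R$, then $S_Ng$ is vertical of size $20R$ for all
large $N$.
\end{pro}

\begin{proof}
The first condition follows from (\ref{degree}). Choose $0<\delta<1/5$ such that
$|w|<R/10$ on $\Gamma\cap\{|z|\leq(1+\delta)R\}$, and such that
$\partial g/\partial w\neq0$ on the part of $\Gamma$ lying over the annulus
$$
A=\{(1-\delta)R\leq|z|\leq(1+\delta)R\}.
$$
The zero set $\Gamma_N$ of $S_Ng$ consists of the points $(z,w)$ with
$$
w=\omega+(z/R)^N,\qquad(z,\omega)\in\Gamma .
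$$
We examine it over three regions.

\vskip.1cm
{\it Over $|z|\geq(1+\delta)R$.} By (H1) there are constants $C,D$ such that
$|\omega|\leq C(1+|z|)^D$ on $\Gamma$. For $N$ large we therefore have $|w|>20R$ on
this whole part of $\Gamma_N$. Hence $|z|<(1+\delta)R<20R/10$ on
$\Gamma_N\cap\{|w|\leq20R\}$, which is the second condition.

\vskip.1cm
{\it Over $|z|\leq(1-\delta)R$.} Here $|w|\leq R$ on $\Gamma_N$ for $N$ large. The
function $g$ is transverse on the compact set
$\{|z|\leq(1-\delta)R,\ |w|\leq R,\ \nu\geq1\}$, and $S_Ng\to g$ uniformly near it.
So $S_Ng$ is transverse on this set for $N$ large.

\vskip.1cm
{\it Over $A$.} Here $\partial(S_Ng)/\partial w\neq0$ on $\Gamma_N$, which is
locally a graph $w(z)=\omega(z)+(z/R)^N$. We have $|\omega|<R/10$ and
$|z\omega'|\leq C_1$, with $C_1$ independent of $N$. Near a point where $|w|<|z|/2$
we have $U=\log|z|$, so $U$ is not critical on $\Gamma_N$. At a point where
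$|w|\geq|z|/2$ we have $|w|\geq2R/5$, hence $|\omega/w|\leq1/4$ and
\begin{equation}\label{radial}
\mathrm{Re}\,\frac{zw'}{w}
=\mathrm{Re}\left[N\left(1-\frac{\omega}{w}\right)+\frac{z\omega'}{w}\right]
\geq\frac{3N}{4}-\frac{5C_1}{2R}>0
\end{equation}
for $N$ large. By (\ref{dU}), the derivative of $U(z,w(z))$ with respect to
$\log|z|$ equals $m_1+m_2\,\mathrm{Re}(zw'/w)$, which is positive. This completes
the proof of the fourth condition.

Finally, a point of $\Gamma_N$ with $|w|=20R$ lies over $A$ and satisfies
$|w|\geq|z|/2$. There $w'\neq0$ by (\ref{radial}), so
$\partial(S_Ng)/\partial z=-w'\,\partial(S_Ng)/\partial w\neq0$. This is the third
condition.
\end{proof}

\section{Discs crossing a wall}

When $N$ is large, the sheared curve has many almost vertical sheets which
accumulate on the real hypersurface $\{|z|=R\}$. We now show that a disc which
crosses this wall must cut one of the sheets transversally.

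Let $\cH$ be the space of holomorphic maps $F=(F^1,F^2):\Delta\to\C^2$, with the
metrizable topology of locally uniform convergence. For $i=1,2$ we let $\cW^i(R)$
be the set of those $F\in\cH$ for which there exists $t\in\Delta$ with
$$
F(t)\in P(20R),\qquad|F^i(t)|=R,\qquad(F^i)'(t)\neq0 .
$$
By Hurwitz's theorem, this is an open subset of $\cH$.

\begin{lem}\label{wall}
Let $h$ be a polynomial, monic in $w$ of degree at least $2$, such that
$h(z,\cdot)$ has simple roots whenever $|z|=R$. Let $\cF\subset\cW^1(R)$ be compact.
Then for all large $N$ and all $F\in\cF$, the function $(S_Nh)\circ F$ has a simple
zero in $F^{-1}(P(20R))$.
\end{lem}

\begin{proof}
Otherwise the conclusion fails for some $N_j\to+\infty$ and some $F_j\in\cF$. We
may assume that $F_j\to F\in\cF$. Choose $t_0$ for $F$ as in the definition of
$\cW^1(R)$, and write $F(t_0)=(z_0,w_0)$. Let $T\Subset\Delta$ be a disc centered at
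$t_0$ such that $F(\overline T)\subset P(20R)$. Then $F_j(T)\subset P(20R)$ for $j$
large.

Since $(F^1)'(t_0)\neq0$, there is a disc $V$ centered at $z_0$ on which $F_j^1$
has, for $j$ large, a holomorphic right inverse $\tau_j:V\to T$, and $\tau_j$
converges uniformly to the inverse branch of $F^1$ sending $z_0$ to $t_0$. Thus
$F_j(\tau_j(z))=(z,v_j(z))$, where $v_j$ converges uniformly to a holomorphic
function with value $w_0$ at $z_0$.

The polynomial $h(z_0,\cdot)$ has at least two roots, so one of them differs from
$w_0$. Shrinking $V$, we extend it to a holomorphic simple root $\omega(z)$ of
$h(z,\cdot)$, $z\in V$. The numbers $c_j=(z_0/R)^{N_j}$ have modulus $1$, and we may
assume that $c_j\to c$. Put $z=z_0e^{\xi/N_j}$. Then
$$
v_j(z)-(z/R)^{N_j}-\omega(z)\longrightarrow w_0-\omega(z_0)-ce^{\xi}
$$
locally uniformly with respect to $\xi\in\C$. The limit has a simple zero, because
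$w_0\neq\omega(z_0)$. So the left hand side has a simple zero $z_j\in V$ for $j$
large. Near $(z_j,\omega(z_j))$, the function $h$ is the product of $w-\omega(z)$ by
a nonvanishing function. Hence $(S_{N_j}h)\circ F_j$ has a simple zero at
$\tau_j(z_j)\in T$, a contradiction.
\end{proof}

Two consecutive walls enclose a bidisc, so a disc cannot leave it without crossing
one of them. To state this, fix $R_0>1$ and set $R_k=20^kR_0$. For even $k\geq2$ let
$$
\cG_k=\Big\{F\in\cH\ :\ \|F(0)\|\leq\frac{R_k}{2},\ \ \sup_{\Delta}\|F\|\leq R_{k+3},
\ \ \max_{|t|\leq1-2^{-k}}\|F(t)\|\geq R_{k+1}\Big\}.
$$
This set is compact by Montel's theorem.

\begin{lem}\label{cell}
For even $k\geq2$ there are compact sets $\cF_k\subset\cW^1(R_k)$ and
$\cF_{k+1}\subset\cW^2(R_{k+1})$ such that $\cG_k=\cF_k\cup\cF_{k+1}$.
\end{lem}

\begin{proof}
Let $F\in\cG_k$ and $Q=\{|z|<R_k,\ |w|<R_{k+1}\}$. Since $F(0)\in Q$ and
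$F(\Delta)\not\subset Q$, we have $F(t_0)\in\partial Q$ for some $t_0\in\Delta$.

Assume first that $|F^2(t_0)|=R_{k+1}$. Then $F^2$ is not constant, hence open, so
$t_0$ is not isolated in $\{|F^2|=R_{k+1}\}$. The zeros of $(F^2)'$ are isolated and
$F(t_0)\in P(20R_{k+1})$, therefore $F\in\cW^2(R_{k+1})$. Otherwise
$|F^1(t_0)|=R_k$ and $F(t_0)\in P(20R_k)$, and the same argument shows that
$F\in\cW^1(R_k)$.

Thus the compact metrizable space $\cG_k$ is covered by two open sets. It is the
union of two compact subsets, one contained in each of them.
\end{proof}

\section{The branch curve}

\begin{thm}\label{curve}
Let $h_0=w$, and let $p_0$ be a polynomial such that $g_0=p_0h_0$ is horizontal of
size $R_0>1$. Set $\Gamma_0=\{g_0=0\}$, $L_0=\{h_0=0\}$, and assume that $dg_0\neq0$
on $\Gamma_0\cap\overline\B$. There exist entire functions $p,h$ on $\C^2$ such
that, with $g=ph$, $\Gamma=\{g=0\}$ and $L=\{h=0\}$,

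1) $dg\neq0$ on $\Gamma$, and $g$ is transverse on $\{\nu\geq1\}$;

2) the triple $(\C^2,\Gamma,L)$ is diffeomorphic to
$(\B,\Gamma_0\cap\B,L_0\cap\B)$;

3) $h\circ F$ has a simple zero, for every even $k\geq2$ and every $F\in\cG_k$.
\end{thm}

\begin{proof}
We introduce the following conditions on a pair $(p,h)$ of entire functions.

\begin{itemize}
\item[$(C_0)$] For all $s\in[0,1]$, the function
$g^s=((1-s)p_0+sp)\,((1-s)h_0+sh)$ is transverse on $\partial\B$ and satisfies
$|g^s|+|dg^s|>0$ on $\overline\B$.

\item[$(C_k)$] ($k\geq1$) The product $ph$ is transverse on
$\overline{P(R_k/2)}\cap\{\nu\geq1\}$. Moreover, if $k\geq3$, then $h\circ F$ has a
simple zero in $F^{-1}(P(R_k))$ for every $F\in\cF_{k-1}$.
\end{itemize}

Each $(C_k)$, $k\geq0$, is open for the topology of locally uniform convergence on
$P(R_k)$. For the statement about zeros, this holds because the set of pairs $(h,F)$
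for which such a zero exists is open by Hurwitz's theorem, and $\cF_{k-1}$ is
compact. The other statements are strict inequalities on compact subsets of
$P(R_k)$.

We construct by induction polynomials $p_k,h_k$ which satisfy $(C_k)$, and whose
product is of size $R_k$, horizontal for even $k$ and vertical for odd $k$. The pair
$(p_0,h_0)$ is given. Once $(p_k,h_k)$ is known, choose a compact set $K_k$ with
$\overline{P(R_k/2)}\subset K_k\subset P(R_k)$, and $\e_k>0$, such that every pair
of entire functions with
$$
\sup_{K_k}\left(|p-p_k|+|h-h_k|\right)\leq\e_k
$$
satisfies $(C_k)$. If $k$ is even, set
$$
p_{k+1}=S_{N_k}p_k,\qquad h_{k+1}=S_{N_k}h_k,
$$
the shear being taken with $R=R_k$. If $k$ is odd, do the same with $z$ and $w$
exchanged. We take $N_k\geq2$ so large that (\ref{degree}) applies and the
following three properties hold.

(a) The product $p_{k+1}h_{k+1}$ is of size $R_{k+1}$ in the other direction. This
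is proposition \ref{shear}. It gives the first part of $(C_{k+1})$.

(b) If $k\geq2$, the second part of $(C_{k+1})$ holds. This is lemma \ref{wall},
applied to $h_k$ and $\cF_k$. Indeed $h_k$ inherits (H1) and (H3) from $p_kh_k$,
and by (\ref{degree}) its degree in the relevant variable is
$N_0\cdots N_{k-1}\geq2$.

(c) For all $j\leq k$ we have
$\sup_{K_j}(|p_{k+1}-p_k|+|h_{k+1}-h_k|)\leq2^{-k-1}\e_j$. This can be achieved
because $K_j$ is a compact subset of $P(R_k)$.

By (c), the sequence $(p_k,h_k)$ converges locally uniformly on $\C^2$ to a pair
$(p,h)$ which satisfies every $(C_k)$. This proves 1), and also 3) by lemma
\ref{cell}. Since $dg\neq0$ on $\Gamma$, the functions $p$ and $h$ have no common
zero, so $L$ is a union of connected components of $\Gamma$.

It remains to prove 2). By $(C_0)$, the curves $\{g^s=0\}\cap\overline\B$ form an
isotopy of smooth surfaces transverse to $\partial\B$. Each is the disjoint union of
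the zero sets of the two factors of $g^s$. By the isotopy extension theorem,
$(\B,\Gamma_0\cap\B,L_0\cap\B)$ is diffeomorphic to $(\B,\Gamma\cap\B,L\cap\B)$. By
1), the function $g$ is transverse on $\{\nu\geq r\}$ for some $0<r<1$. A partition
of unity gives a vector field $\xi$ on this set which is tangent to $\Gamma$ and
satisfies $d\nu(\xi)=1$. As $\nu$ is proper, the flow of $\xi$ identifies
$\{\nu\geq r\}$ with $\{\nu=r\}\times[r,+\infty)$, in such a way that $\Gamma$ and
$L$ become products. A diffeomorphism $[r,+\infty)\to[r,1)$ equal to the identity
near $r$ now yields a diffeomorphism from $(\C^2,\Gamma,L)$ to
$(\B,\Gamma\cap\B,L\cap\B)$.
\end{proof}

We keep this notation. Let us say that a holomorphic map $F$ from a Riemann surface
to $\C^2$ is \emph{tangential} if $h\circ F$ has no simple zero. This includes maps
into $L$ and maps which avoid $L$. The property is preserved when $F$ is composed on
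the right with a holomorphic map.

\begin{pro}\label{schottky}
\text{ }

1) There exists $C>0$ such that every tangential map $F:\Delta\to\C^2$ satisfies
$$
\max_{|t|\leq1/2}\|F(t)\|\leq C\left(1+\|F(0)\|\right).
$$

2) Every tangential map $F:\Delta^*\to\C^2$ extends holomorphically to $\Delta$.
\end{pro}

\begin{proof}
Set $M(r)=\max_{|t|\leq r}\|F(t)\|$. Let $k_0\geq2$ be the smallest even integer
such that $\|F(0)\|\leq R_{k_0}/2$. For $0<r<1$ the map $t\mapsto F(rt)$ is
tangential, so it belongs to none of the sets $\cG_k$, by theorem \ref{curve}.
Hence, for even $k\geq k_0$,
\begin{equation}\label{descent}
M(r)\leq R_{k+3}\ \Longrightarrow\ M\big((1-2^{-k})r\big)\leq R_{k+1}.
\end{equation}
Choose an even $K\geq k_0$ such that $M(3/4)\leq R_{K+3}$, and apply
(\ref{descent}) successively with $k=K,K-2,\dots,k_0$. Since
$\prod_{j\geq1}(1-4^{-j})\geq2/3$, we obtain $M(1/2)\leq R_{k_0+1}$. By minimality,
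either $k_0=2$ or $R_{k_0+1}<2\cdot20^3\,\|F(0)\|$. This proves 1).

Let now $F:\Delta^*\to\C^2$ be tangential and fix $a\in\Delta^*$. The map
$\gamma(t)=a\exp(t\log(1/|a|))$ sends $\Delta$ into $\Delta^*$. Applying 1) and
Cauchy's inequality to $F\circ\gamma$, we get
$$
\|F'(a)\|\leq\frac{2C\,(1+\|F(a)\|)}{|a|\log(1/|a|)} .
$$
We integrate along radii, starting from the circle $|a|=1/e$. This gives
$1+\|F(a)\|\leq C'(\log(1/|a|))^{2C}$ for $|a|\leq1/e$. Thus $aF(a)\to0$ as
$a\to0$, and the singularity is removable.
\end{proof}

\section{Proof of the main theorem}

The topological input is the following.

\begin{thm}[Loi-Piergallini, Rudolph]\label{LP}
Let $Y$ be a connected Stein surface of finite type. There exists a polynomial
$q(z,w)$, monic in $w$ and possibly constant, whose zero set $\Sigma$ satisfies
$$
dq\neq0\ \text{ on }\Sigma\cap\{|z|\leq1\},\qquad
\partial q/\partial w\neq0\ \text{ on }\Sigma\cap\{|z|=1\},
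$$
and such that $Y$ is diffeomorphic to a covering of $\Delta\times\C$ branched along
$\Sigma\cap(\Delta\times\C)$.
\end{thm}

Let us explain how this follows from the original statements. The manifold $Y$ is
diffeomorphic to the interior of a large sublevel set of its exhaustion, which is a
compact Stein surface with boundary. By \cite{LP}, such a surface is diffeomorphic,
after rounding corners, to a covering of $\overline\Delta\times\overline\Delta$
branched along a positive braided surface in $\overline\Delta\times\Delta$. By
\cite{Ru1}, \cite{Ru2}, a positive braided surface is isotopic to a smooth complex
curve, finite over a neighborhood of $\overline\Delta$ and unramified over
$\partial\Delta$. This curve is the zero set of a monic polynomial in $w$ whose
coefficients are holomorphic near $\overline\Delta$. Replacing the coefficients by
Taylor polynomials changes the curve by a small isotopy. Finally one stretches the
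second factor $\Delta$ to $\C$, away from the curve.

\begin{thm}\label{main}
Let $Y$ be a connected Stein surface of finite type. There exists a holomorphic
branched covering $\pi:X\to\C^2$ such that $X$ is diffeomorphic to $Y$, is Stein,
and has a smooth strictly psh exhaustion satisfying $[V]$ and $[F]$. Moreover every
holomorphic map $\Delta^*\to X$ extends to $\Delta$.
\end{thm}

\begin{proof}
Let $q$ and $\Sigma$ be given by theorem \ref{LP}. After an affine change of the
variable $w$ we may assume that
$$
\Sigma\cap\{|z|\leq1\}\subset\{\mathrm{Re}\,w>0,\ |w|<1/4\}.
$$
Define a polynomial $p_0$, monic in $w$, by $p_0(z,w^2)=q(z,w)\,q(z,-w)$. Set
$h_0=w$, $g_0=p_0h_0$, $\Gamma_0=\{g_0=0\}$ and $L_0=\{w=0\}$. The map
$\kappa(z,w)=(z,w^2)$ is biholomorphic from $\{\mathrm{Re}\,w>0\}$ onto its image.
Over $\{|z|\leq1\}$, the curve $\Gamma_0$ is therefore the disjoint union of
$\kappa(\Sigma)$ and $L_0$. On it we have $|w|<1/16$ and $dg_0\neq0$, and
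$\partial g_0/\partial w\neq0$ when $|z|=1$.

Choose $R_0>1$ so close to $1$ that $|w|<1/16$ on $\Gamma_0\cap\{|z|\leq R_0\}$ and
$\partial g_0/\partial w\neq0$ on $\Gamma_0\cap\{1\leq|z|\leq R_0\}$. A point of
$\Gamma_0\cap\{|z|\leq R_0\}$ with $\nu\geq1$ satisfies $|z|\geq1$, and
$U=\log|z|$ near it. Hence $g_0$ is horizontal of size $R_0$, and theorem
\ref{curve} provides $g,h,\Gamma$ and $L$.

Composing the covering of theorem \ref{LP} with $\kappa$, we exhibit $Y$ as a
covering of $\Delta\times\C$ branched along $\Gamma_0$, whose ramification index is
$2$ at \emph{every} point above $L_0$. A radial compression in the variable $w$,
equal to the identity for $|w|\leq1/4$, maps $\Delta\times\C$ diffeomorphically onto
$\B$ and fixes $\Gamma_0$. By theorem \ref{curve}.2, there is thus a diffeomorphism
from $\Delta\times\C$ to $\C^2$ which takes $\Gamma_0$ to $\Gamma$ and $L_0$ to $L$.

We use it to transport our covering to $\C^2\setminus\Gamma$, and we extend the
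result to a holomorphic covering $\pi:X\to\C^2$ branched along $\Gamma$. Then $X$
is diffeomorphic to $Y$. By proposition \ref{cover}, it is Stein and carries the
required exhaustion.

The ramification index of $\pi$ is $2$ at every point above $L$. Near each of its
zeros, $h\circ\pi$ is therefore the square of a holomorphic function. It follows
that $\pi\circ f$ is tangential for every holomorphic map $f:\Delta^*\to X$. By
proposition \ref{schottky}, $\pi\circ f$ is bounded near $0$. Since $\pi$ is proper,
$f$ maps a punctured neighborhood of $0$ into a compact subset of $X$. We embed $X$
as a closed submanifold of some $\C^m$ and conclude by Riemann's extension theorem.
\end{proof}

\begin{exa}\label{R4}
When $Y=\C^2$ one can take $q=1$, and theorem \ref{LP} is not needed. The surface
$X$ is then the hypersurface $\{s^2=h(z,w)\}$ of $\C^3$, and it is diffeomorphic
to $\R^4$.
\end{exa}

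\section{Generalizations and applications}

In this section $\pi:X\to\C^2$ is one of the coverings constructed in the proof of
theorem \ref{main}, and $\f$ is the exhaustion given by proposition \ref{cover}.

\subsection{Higher dimension}

\begin{thm}\label{higher}
For every $n\geq2$, the manifold $X\times\C^{n-2}$ has a smooth strictly psh
exhaustion satisfying $[V]$ and $[F]$. It is not biholomorphic to a Zariski open
subset of any compact complex space. In particular it is not affine.
\end{thm}

\begin{proof}
The function $\Phi(x,\xi)=\f(x)+\log(1+|\xi|^2)$ is a strictly psh exhaustion. Its
critical points are the points $(x,0)$ with $d\f(x)=0$, and
$$
(dd^c\Phi)^n=\binom n2(dd^c\f)^2\wedge\left(dd^c\log(1+|\xi|^2)\right)^{n-2}
$$
has finite mass.

Assume that $X\times\C^{n-2}\simeq Z\setminus A$, with $Z$ compact and $A$ analytic.
By Hironaka's theorem we may assume that $Z$ is a connected manifold. Let $G$ be the
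first coordinate of $\pi$, viewed as a holomorphic function on $Z\setminus A$. Near a
smooth point of $A$ of codimension one, choose coordinates $(y,t)$ in which
$A=\{t=0\}$, and expand $G=\sum_{j\in\Z}c_j(y)t^j$. By theorem \ref{main}, each
function $t\mapsto G(y,t)$ extends across $0$, so $c_j=0$ for $j<0$. Thus $G$
extends holomorphically outside an analytic set of codimension at least two, hence
to $Z$. It is then constant, which is absurd since $\pi$ is onto.
\end{proof}

\begin{cor}
Let $n\geq2$. Among Stein $n$-folds which satisfy $[V]$ and $[F]$ and are not
affine, there are manifolds diffeomorphic to $\R^{2n}$, and manifolds homotopy
equivalent to any given finite connected CW complex of dimension at most $2$.
\end{cor}

\begin{proof}
The first assertion follows from example \ref{R4}. For the second, recall that
every such complex is homotopy equivalent to a Stein surface of finite type. One
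attaches $1$-handles to the ball, and then $2$-handles along Legendrian
representatives of the attaching maps of the $2$-cells \cite{El}, \cite{Go}. We then
apply theorems \ref{main} and \ref{higher}.
\end{proof}

In particular every finitely presented group occurs as a fundamental group. Some of
these are not fundamental groups of smooth quasi-projective varieties \cite{Mo}.
So $[V]$ and $[F]$ do not even imply that a Stein manifold has the homotopy type of
such a variety. In dimension $n\geq3$ our examples are products, and we do not know
whether every Stein $n$-fold of finite type is diffeomorphic to one that satisfies
$[V]$ and $[F]$.

\subsection{Parabolic exhaustions}

The function $u$ used in the proof of proposition \ref{cover} is a smooth psh
exhaustion of $X$, and outside a compact set it satisfies
$$
(dd^cu)^2=0,\qquad du\neq0 .
$$
These properties are shared by the special exhaustions which P.~Griffiths and
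J.~King \cite{GK} use on affine varieties. In the terminology of \cite{AS}, the
surface $X$ is $S^*$-parabolic. Thus the existence of such an exhaustion does not
imply algebraicity either, and it imposes no condition on the diffeomorphism type of
a Stein surface of finite type. Note that $e^u$ is not strictly psh here, in
contrast with the setting of \cite{St} and \cite{Bu}.

\subsection{Functions of polynomial growth}

The last proposition shows what goes wrong in the absence of $[R]$. There are enough
functions of polynomial growth on $X$ to define a finite map, but they cannot
separate its sheets, of which there are at least two.

\begin{pro}
Let $f$ be a holomorphic function on $X$ such that $\log|f|\leq A\f+B$ for some
constants $A,B>0$. Then $f=G\circ\pi$ for a polynomial $G$.
\end{pro}

\begin{proof}
We first note that $\Gamma$ contains no algebraic curve. An irreducible one would be
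a connected component of $\Gamma$, hence contained in $L$ or disjoint from $L$. Its
branches at infinity would then be tangential, contrary to proposition
\ref{schottky}.2.

Since $\f=\log(1+\|\pi\|)+O(1)$, the elementary symmetric functions of the values of
$f$ on the fibers of $\pi$ are entire functions of polynomial growth, hence
polynomials. So $(\pi,f)$ maps $X$ onto an irreducible algebraic surface in $\C^3$
which is finite over $\C^2$. Let $S$ be its normalization. Then $\pi$ factors as
$X\to S\to\C^2$, where both maps are finite and onto.

Over a small ball disjoint from $\Gamma$, the sheets of $\pi$ give holomorphic
sections of $S\to\C^2$ whose images cover the preimage of the ball. Since $S$ is
normal, any two of these images are equal or disjoint. Hence the branch locus $E$ of
$S\to\C^2$ is contained in $\Gamma$. Being algebraic, $E$ is finite, so
$\C^2\setminus E$ is simply connected. As $S$ is irreducible, the map $S\to\C^2$ has
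degree one. It is therefore an isomorphism, and $f$ is a polynomial in $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R.~Aguilar, D.~Burns: On the algebraicization of certain Stein
manifolds. arXiv:math/0010287.

\bibitem{AS} A.~Aytuna, A.~Sadullaev: Parabolic Stein manifolds.
Math. Scand. 114 (2014), 86--109.

\bibitem{BKW} S.~Baader, F.~Kutzschebauch, E.~F.~Wold: Knotted holomorphic discs in
$\C^2$. J. Reine Angew. Math. 648 (2010), 69--73.

\bibitem{Bu} D.~Burns: Curvatures of Monge-Amp\`ere foliations and parabolic
manifolds. Ann. of Math. 115 (1982), 349--373.

\bibitem{BF} G.~Buzzard, J.~E.~Forn\ae ss: An embedding of $\C$ in $\C^2$ with
hyperbolic complement. Math. Ann. 306 (1996), 539--546.

\bibitem{De} J.-P.~Demailly: Mesures de Monge-Amp\`ere et caract\'erisation
g\'eom\'etrique des vari\'et\'es alg\'ebriques affines.
M\'em. Soc. Math. France 19 (1985).

\bibitem{El} Y.~Eliashberg: Topological characterization of Stein manifolds of
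dimension $>2$. Internat. J. Math. 1 (1990), 29--46.

\bibitem{Gl} J.~Globevnik: On Fatou-Bieberbach domains.
Math. Z. 229 (1998), 91--106.

\bibitem{Go} R.~Gompf: Handlebody construction of Stein surfaces.
Ann. of Math. 148 (1998), 619--693.

\bibitem{GK} P.~Griffiths, J.~King: Nevanlinna theory and holomorphic mappings
between algebraic varieties. Acta Math. 130 (1973), 145--220.

\bibitem{LP} A.~Loi, R.~Piergallini: Compact Stein surfaces with boundary as
branched covers of $B^4$. Invent. Math. 143 (2001), 325--348.

\bibitem{Mo} J.~Morgan: The algebraic topology of smooth algebraic varieties.
Publ. Math. IH\'ES 48 (1978), 137--204.

\bibitem{RR} J.-P.~Rosay, W.~Rudin: Holomorphic maps from $\C^n$ to $\C^n$.
Trans. Amer. Math. Soc. 310 (1988), 47--86.

\bibitem{Ru1} L.~Rudolph: Algebraic functions and closed braids.
Topology 22 (1983), 191--202.

\bibitem{Ru2} L.~Rudolph: Braided surfaces and Seifert ribbons for closed braids.
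Comment. Math. Helv. 58 (1983), 1--37.

\bibitem{So} K.~Song: Revised Demailly's affineness criterion and algebraization of
entire Grauert tubes. arXiv:2605.05582.

\bibitem{Ste} J.-L.~Stehl\'e: Plongements du disque dans $\C^2$. S\'eminaire
P.~Lelong 1970--71, Lecture Notes in Math. 275, Springer (1972).

\bibitem{Stn} B.~Stens\o nes: Fatou-Bieberbach domains with $C^\infty$-smooth
boundary. Ann. of Math. 145 (1997), 365--377.

\bibitem{St} W.~Stoll: The characterization of strictly parabolic manifolds.
Ann. Scuola Norm. Sup. Pisa 7 (1980), 87--154.

\end{thebibliography}

\end{document}
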